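\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of concentration for Markov chains]{A short proof of subgaussian concentration for geometrically ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dedecker and Gou\"ezel showed that McDiarmid's inequality holds, up to a
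constant in the exponent, exactly for those irreducible aperiodic Markov chains
that are geometrically ergodic. We obtain their inequality from a recursion on
two real numbers, with no coupling, martingale or truncation. We also give a
short proof of the converse.
\end{abstract}

\maketitle

A measurable function $K(x_0,\dotsc,x_{n-1})$ is called \emph{separately
bounded}, with constants $L_0,\dotsc,L_{n-1}$, if
\begin{equation}
\label{eq:sep}
  \abs{K(x)-K(x')}\leq L_i
  \quad\text{whenever $x$ and $x'$ differ only in the coordinate $i$.}
\end{equation}
McDiarmid's inequality~\cite{McD} states that such a function of independent
random variables deviates from its mean by more than $t$ with probability at
most $2e^{-2t^2/\sum L_i^2}$.

With a different constant in the exponent, this remains true for uniformly
ergodic Markov chains~\cite{Rio,Pau}. Geometrically ergodic chains are harder
to handle, because the time they take to forget their starting point is
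unbounded. Adamczak~\cite{Ada} treated symmetric functionals of strongly
aperiodic chains, and the general case is a theorem of Dedecker and
Gou\"ezel~\cite{DG}; see also~\cite[Theorem~23.3.1]{DMPS}. Their argument,
which comes from dynamical systems~\cite{CG}, decomposes $K$ into martingale
increments along the returns to a small set. Each increment is estimated in two
ways in terms of the length of an excursion, using an exact coupling, and the
coordinates with large $L_i$ have to be removed separately. Havet, Lerasle,
Moulines and Vernet~\cite{HLMV} pointed out a gap in the coupling for chains
that are not strongly aperiodic. They replaced it with a telescoping sum and
computed the constants, keeping the rest of the argument.

Other methods give related results. Wintenberger~\cite{Win} derives from a drift
condition an inequality for unbounded functionals, with a random normalization.
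Chazottes, Gallo and Takahashi~\cite{CGT} approach stationary chains on
countable spaces through finitary codings and Marton's transportation
inequality. Kachaiev~\cite{Kac} gives a short proof for additive functionals
when there is a spectral gap in $L^2$.

The purpose of this note is to give a simpler proof of the full theorem
of~\cite{DG}. We follow two numbers along ordinary time: a first order
approximation of $\E(e^K)$, and an exponential moment weighted by a drift
function. They satisfy a pair of linear inequalities, and the theorem is
obtained by iterating these. Compared with~\cite{HLMV}, the simplest complete
proof we know of, there is no filtration of return times, no estimate on
excursions and no reduction to small $L_i$. Moreover, the stationary chain and
the chain started in the small set are covered by the same computation.

\bigskip

Throughout, $(X_n)_{n\geq0}$ is an irreducible aperiodic Markov chain, in the
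sense of~\cite{MT}, on a countably generated space $\boS$. It has transition
kernel $P$ and a stationary probability measure $\pi$. We write $\Pbb_\mu$ and
$\E_\mu$ when $X_0$ has law $\mu$, and $\Pbb_x$ and $\E_x$ when $X_0=x$. Inside
a probability or an expectation, $K$ stands for $K(X_0,\dotsc,X_{n-1})$. The
return time to a set $A$ is $\tau_A=\inf\{n\geq1 : X_n\in A\}$.

\begin{definition}
\label{def:ge}
A nonempty measurable set $C$ is \emph{small} if there are an integer $m\geq1$,
a number $\delta>0$ and a probability measure $\nu$ with
$P^m(x,\cdot)\geq\delta\nu$ for every $x\in C$. The chain is
\emph{geometrically ergodic} if, for some small set $C$ and some $\kappa>1$,
\begin{equation}
\label{eq:return}
  \sup_{x\in C}\E_x(\kappa^{\tau_C})<\infty.
\end{equation}
\end{definition}

The inequality rests on one external result, the standard geometric ergodic
theorem \cite[Theorem~15.0.1]{MT}, in the following form. Let
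$W:\boS\to[1,\infty]$ be measurable and finite at some point, with
$PW\leq\lambda W+c\one_C$ for a small set $C$ and constants $\lambda\in(0,1)$
and $c<\infty$. Then there are $R\geq2$ and $r\in(0,1)$ such that
\begin{equation}
\label{eq:MT}
  \abs{P^kh(x)-\pi(h)}\leq R\,r^k\,W(x)\sup\abs{h}
\end{equation}
for all $k\geq0$, all bounded measurable $h$ and all $x$ with $W(x)<\infty$.
The earlier proofs need this exponential convergence too: it is quoted
in~\cite{DG}, and its restriction to $x\in C$ is a hypothesis in~\cite{HLMV}.

\begin{thm}[Dedecker and Gou\"ezel]
\label{thm:main}
Assume that the chain is geometrically ergodic, and let $C$ be any small set
satisfying~\eqref{eq:return}. There is a constant $M_0$, depending only on the
chain and on $C$, for which the following holds. If $\mu=\pi$, or if
$\mu=\delta_x$ with $x\in C$, then for every $n$, every function $K$ on
$\boS^n$ satisfying~\eqref{eq:sep} and every $t>0$,
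\begin{equation}
\label{eq:conc}
  \Pbb_\mu(\abs{K-\E_\mu K}>t)\leq 2e^{-M_0^{-1}t^2/\sum L_i^2}.
\end{equation}
\end{thm}

In terms of the function $V$ and the constants $b,\rho$ of Lemma~\ref{lem:V}
below, the proof gives
\[
  M_0=\frac{24\,b^2}{(1-\rho)^3},
\]
and it applies to every initial law with $\mu(V)\leq b$. Since $b$ may be
increased at will, \eqref{eq:conc} holds with some constant as soon as
$\mu(V)<\infty$.

Here is the idea. Let $K_i$ be the average of $K$ when the coordinates from time
$i$ on are replaced by an independent stationary trajectory. The increments of
$K_i$ are bounded by $L_i$, but they are not centered, so that $\E(e^{K_i})$
varies at first order in the $L_i$. We use instead $e^{K_i}(1+K-K_i)$, the
tangent to the exponential at $K_i$ evaluated at $K$. Its expectation varies
only at second order, with an error proportional to $\E(e^{K_i}V(X_i))$, and the
drift inequality for $V$ keeps this last quantity under control.

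The functions $K_i$ appear in~\cite{DG}, as auxiliary objects called
$g_{i-1,\pi}$, and Lemma~\ref{lem:tele} is taken from~\cite{HLMV}. Adding a
correction that cancels a first order term is the principle of the perturbed
test function method~\cite{Kus}, and related expansions are used for dependent
sums in~\cite{DD}. Giving the drift function a small, well chosen weight is a
device familiar from~\cite{HM}. What we have not found elsewhere is the
recursion~\eqref{eq:z}--\eqref{eq:u} that combines these ingredients.

\bigskip

The converse of the theorem is proved in~\cite{DG} by passing to a skeleton and
splitting it. The next remark, which is not used in the sequel, does without
both operations.

\begin{rmk}
\emph{If~\eqref{eq:conc} holds for $\mu=\pi$ and all separately bounded
functions, then the chain is geometrically ergodic.}

An irreducible chain has a small set $C_0$ of positive stationary measure
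\cite[Theorem~5.2.2]{MT}. Write $\pi(C_0)=2a$. For a set $A$ with
$\pi(A)\geq a$, apply~\eqref{eq:conc} to $K=\sum_{i<n}\one_A(x_i)$ and let $t$
increase to $na$. By stationarity,
\[
  \Pbb_\pi(\tau_A>n)=\Pbb_\pi(K=0)\leq 2e^{-na^2/M_0}.
\]
Hence there are $\kappa>1$ and $N<\infty$ such that
$\E_\pi(\kappa^{\tau_A})\leq N$ for all these sets $A$. Define
\[
  C_{j+1}=\{x\in C_0 : \E_x(\kappa^{\tau_{C_j}})\leq N/a\},\qquad j\geq0.
\]
By induction, the sets $C_j$ decrease, as a smaller set has a larger return
time. If $\pi(C_j)\geq a$, then Markov's inequality gives
$\pi(C_{j+1})\geq 2a-a=a$. Therefore $C=\bigcap C_j$ has measure at least $a$,
and it is small since it lies in $C_0$. The times $\tau_{C_j}$ increase to
$\tau_C$: if they stay bounded along a trajectory, then they are eventually
equal to some $k$, and $X_k\in C$. By monotone convergence,
$\E_x(\kappa^{\tau_C})\leq N/a$ for all $x\in C$, which is~\eqref{eq:return}.
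\end{rmk}

\bigskip

We prepare the proof of Theorem~\ref{thm:main} with two known lemmas. The first
one puts geometric ergodicity in the form that we will use.

\begin{lem}
\label{lem:V}
Under the assumptions of Theorem~\ref{thm:main}, there are a measurable function
$V:\boS\to[1,\infty]$ and constants $\rho\in(0,1)$ and $b\geq1$ such that
$\pi(V)\leq b$, $V\leq b$ on $C$,
\begin{equation}
\label{eq:drift}
  PV\leq\rho V+b,
\end{equation}
and, for $k\geq0$, $h$ bounded measurable and $V(x)<\infty$,
\begin{equation}
\label{eq:mix}
  \abs{P^kh(x)-\pi(h)}\leq\rho^k\,V(x)\sup\abs{h}.
\end{equation}
\end{lem}

\begin{proof}
Let $W=1$ on $C$ and $W(x)=\E_x(\kappa^{\tau_C})$ outside $C$. The Markov
property gives $PW(x)=\kappa^{-1}\E_x(\kappa^{\tau_C})$ for all $x$. Thus
$PW\leq\kappa^{-1}W+c\one_C$, where $c\geq1$ is the supremum
in~\eqref{eq:return}, and~\eqref{eq:MT} applies. For $x\in C$, iteration shows
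that $P^kW(x)$ is bounded in $k$. Using~\eqref{eq:MT} with $h=\min(W,N)$, and
letting $k$ and then $N$ tend to infinity, we get $\pi(W)<\infty$. Take $V=RW$,
$\rho=\max(r,\kappa^{-1})$ and $b=R\max(c,\pi(W))$.
\end{proof}

The second one extends~\eqref{eq:mix} to functions of several variables. The
argument is that of \cite[Lemma~1]{HLMV}.

\begin{lem}
\label{lem:tele}
If $K$ satisfies~\eqref{eq:sep} and $V(x)<\infty$, then
\[
  \abs{\E_xK-\E_\pi K}\leq V(x)\sum_{k=0}^{n-1}\rho^kL_k.
\]
\end{lem}

\begin{proof}
Fix a point $*\in\boS$. Then $K=K(*,\dotsc,*)+\sum_k\varphi_k$, where
\[
  \varphi_k=K(*,\dotsc,*,x_k,x_{k+1},\dotsc,x_{n-1})
           -K(*,\dotsc,*,*,x_{k+1},\dotsc,x_{n-1}).
\]
The function $\varphi_k$ is bounded by $L_k$ and involves only the coordinates
from $k$ on. By the Markov property, its conditional expectation given
$X_0,\dotsc,X_k$ is $h_k(X_k)$, where $\abs{h_k}\leq L_k$ and $h_k$ does not
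depend on the initial law. Hence
$\E_xK-\E_\pi K=\sum_k(P^kh_k(x)-\pi(h_k))$, and we conclude
with~\eqref{eq:mix}.
\end{proof}

\bigskip

We turn to the proof of Theorem~\ref{thm:main}. Fix an initial law with
$\mu(V)\leq b$; by Lemma~\ref{lem:V}, this includes both cases of the statement.
Write $\E=\E_\mu$ and $\boF_i=\sigma(X_0,\dotsc,X_i)$. Note that $K$ is bounded,
and that each $V(X_i)$ is integrable by~\eqref{eq:drift}. Subtracting a
constant, we assume that $\E K=0$. For $0\leq i<n$, set
\[
  \ell_i=\sum_{k=i}^{n-1}\rho^{k-i}L_k\geq L_i.
\]

\medskip

\emph{First step: Interpolation between $\E_\pi K$ and $K$.}

Let $(Y_k)$ be a stationary copy of the chain, independent of $(X_k)$. For
$0\leq i\leq n$, define
\[
  K_i=\E_Y K(X_0,\dotsc,X_{i-1},Y_i,\dotsc,Y_{n-1}),
\]
where only $Y$ is integrated. Thus $K_0=\E_\pi K$, $K_n=K$, and both $K_i$ and
$K_{i+1}$ are $\boF_i$-measurable. For $i<n$, we have
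\begin{equation}
\label{eq:Ki}
  \abs{K_{i+1}-K_i}\leq\ell_i
  \qquad\text{and}\qquad
  \abs{\E(K-K_i\mid\boF_i)}\leq\ell_iV(X_i).
\end{equation}
The first bound holds because the two integrands differ only in the coordinate
$i$. For the second, freeze the first $i$ variables of $K$. Then
$\E(K\mid\boF_i)$ and $K_i$ are the expectations of the resulting function for
the chain started from $X_i$ and from $\pi$ respectively, and
Lemma~\ref{lem:tele} applies.

\medskip

\emph{Second step: The numbers
\[
  z_i=\E\bigl(e^{K_i}(1+K-K_i)\bigr),\qquad u_i=\E\bigl(e^{K_i}V(X_i)\bigr)
\]
satisfy, for $i<n$,}
\begin{align}
  z_{i+1}&\leq z_i+\ell_i(e^{\ell_i}-1)\,u_i, \label{eq:z}\\
  u_{i+1}&\leq e^{\ell_i}(\rho u_i+bz_i+b\ell_iu_i). \label{eq:u}
\end{align}

Since $1+s\leq e^s$, we have $e^{K_{i+1}}(1+K_i-K_{i+1})\leq e^{K_i}$. Add
$e^{K_{i+1}}(K-K_i)$ to both sides and take expectations. This gives
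\[
  z_{i+1}\leq z_i+\E\bigl((e^{K_{i+1}}-e^{K_i})(K-K_i)\bigr).
\]
The factor $e^{K_{i+1}}-e^{K_i}$ is $\boF_i$-measurable and at most
$(e^{\ell_i}-1)e^{K_i}$ in absolute value. Conditioning on $\boF_i$ and
using~\eqref{eq:Ki}, we obtain~\eqref{eq:z}.

Next, by the Markov property, \eqref{eq:drift} and~\eqref{eq:Ki},
\[
  u_{i+1}=\E\bigl(e^{K_{i+1}}PV(X_i)\bigr)
  \leq e^{\ell_i}\bigl(\rho u_i+b\,\E(e^{K_i})\bigr).
\]
Moreover $\E(e^{K_i})=z_i-\E(e^{K_i}(K-K_i))\leq z_i+\ell_iu_i$, again
by~\eqref{eq:Ki}. This proves~\eqref{eq:u}.

\medskip

\emph{Third step: Iteration.}

Put $\gamma=(1-\rho)/2$ and $B=b^2/\gamma\geq2$, so that
$\rho+b/B\leq1-\gamma$. For every $\ell\geq0$,
\begin{gather}
  1+B\ell(e^\ell-1)\leq1+2B\ell\sinh\ell\leq e^{2B\ell^2}, \label{eq:el1}\\
  e^\ell(1-\gamma+b\ell)\leq e^{2b\ell-\gamma}\leq e^{B\ell^2}. \label{eq:el2}
\end{gather}
For~\eqref{eq:el1}, compare the coefficients of $\ell^{2k}$, which are
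$2B/(2k-1)!$ and $(2B)^k/k!$ for $k\geq1$. For~\eqref{eq:el2}, use
$1+s\leq e^s$ and $2b\ell\leq\gamma+b^2\ell^2/\gamma$.

Let $w_i=\max(z_i,u_i/B)>0$. We substitute $z_i\leq w_i$ and $u_i\leq Bw_i$
in~\eqref{eq:z} and~\eqref{eq:u}, and apply~\eqref{eq:el1} and~\eqref{eq:el2}
respectively. The result is
\[
  w_{i+1}\leq e^{2B\ell_i^2}\,w_i.
\]
At time $0$, we have $z_0=e^{K_0}(1-K_0)\leq1$ because $\E K=0$. Integrating the
second bound in~\eqref{eq:Ki} gives $\abs{K_0}\leq b\ell_0$, whence
\[
  u_0/B\leq(b/B)\,e^{b\ell_0}\leq(1-\gamma)\,e^{b\ell_0}
  \leq e^{2b\ell_0-\gamma}\leq e^{B\ell_0^2}.
\]
So $w_0\leq e^{B\ell_0^2}$, and
$\E(e^K)=z_n\leq w_n\leq e^{3B\sum\ell_i^2}$.

\medskip

\emph{Fourth step: Conclusion.}

By the Cauchy--Schwarz inequality,
$\ell_i^2\leq(1-\rho)^{-1}\sum_{k\geq i}\rho^{k-i}L_k^2$, so that
$\sum\ell_i^2\leq(1-\rho)^{-2}\sum L_i^2$. With $M=6b^2/(1-\rho)^3$, we have
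therefore shown that every separately bounded function satisfies
\[
  \E(e^{K-\E K})\leq e^{M\sum L_i^2}.
\]
Apply this to $\pm\theta K$ with $\theta=t/(2M\sum L_i^2)$; if $\sum L_i^2=0$,
then $K$ is constant and there is nothing to prove. Markov's inequality bounds
each tail by $e^{-t^2/(4M\sum L_i^2)}$, and~\eqref{eq:conc} follows with
$M_0=4M$. \qed

\end{document}
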